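\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Em}{\mathcal E}
\newcommand{\B}{\mathbf B}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Large data scattering for Boussinesq equations]{Large data scattering in the energy space for generic defocusing Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

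\begin{document}

\begin{abstract}
We prove that, for a Baire generic defocusing nonlinearity vanishing to order $p>5$ at the origin, every finite energy solution of the generalized good Boussinesq equation on the line scatters. No smallness, parity or spatial decay is assumed. The nonlinearity may be required to be a given pure power except at arbitrarily small amplitudes. For every $p>1$ we obtain, again generically, decay of the $L^\infty$ norm in time average. We show that a minimal nonscattering solution would radiate whenever one of its crests crossed a suitable level. Its level curves therefore persist. An exact flux identity along these curves bounds its speed by the sound speed, and then a Virial identity applies.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns large solutions of the defocusing generalized (good) Boussinesq equation
\begin{equation}\label{gB}
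\partial_t^2u+\partial_x^4u-\partial_x^2u-\partial_x^2g(u)=0,\qquad (t,x)\in\R\times\R .
\end{equation}
The unknown is real, and $g$ is odd and nondecreasing, the model being $g(s)=|s|^{q-1}s$. For the Cauchy problem we refer to Bona and Sachs \cite{BS} and Linares \cite{Lin}. Equation \eqref{gB} has no solitary waves, so one expects all finite energy solutions to disperse. Our purpose is to prove this for generic $g$, with no restriction on the data.

\subsection{Main results}
We write \eqref{gB} as the system
\begin{equation}\label{sys}
\partial_tu=\partial_xw,\qquad \partial_tw=\partial_x\big(u-\partial_x^2u+g(u)\big).
\end{equation}
Solutions with data in $H^1\times L^2$ are global and conserve
\[
E=\int\Big(\frac12w^2+\frac12u^2+\frac12u_x^2+G(u)\Big)dx,\qquad G(s)=\int_0^sg\ge0 .
\]
A solution \emph{scatters} if, as $t\to+\infty$ and as $t\to-\infty$, its distance in $H^1\times L^2$ to some solution of \eqref{sys} with $g=0$ tends to zero.

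For $p>1$, let $\G_p$ be the set of odd nondecreasing $g\in C^1(\R)\cap C^\infty(\R\setminus\{0\})$ such that $g^{(k)}(s)=o(|s|^{p-k})$ as $s\to0$, for all $k\ge0$. The seminorms
\[
\sup_{0<|s|\le L}|s|^{k-p}|g^{(k)}(s)|,\qquad k,L\in\mathbb N,
\]
make $\G_p$ a complete metrizable space. For $q>1$ and $\eta>0$ we also consider its closed subset
\[
\G_p(q,\eta)=\{g\in\G_p:\ g(s)=|s|^{q-1}s\ \text{ for }|s|\ge\eta\}.
\]
Throughout, $\G$ denotes either of these spaces, and $\eta=\infty$ if $\G=\G_p$.

\begin{theorem}\label{TH1}
Let $p>5$. For every $g$ in a dense $G_\delta$ subset of $\G$, every solution of \eqref{sys} with data in $H^1\times L^2$ scatters. More precisely, for each $M>0$ there is an open dense set of $g\in\G$ for which all solutions with $\|(u,w)(0)\|_{H^1\times L^2}\le M$ scatter.
\end{theorem}

\begin{theorem}\label{TH2}
Let $p>1$. For every $g$ in a dense $G_\delta$ subset of $\G$, every solution of \eqref{sys} with data in $H^1\times L^2$ satisfies
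\[
\lim_{T\to\infty}\frac1T\int_0^T\|u(t)\|_{L^\infty(\R)}\,dt=0 .
\]
\end{theorem}

Scattering of small solutions, for sufficiently high powers, was studied by Linares and Scialom \cite{LS}, Liu \cite{Liu}, and Cho and Ozawa \cite{CO}. Mu\~noz, Poblete and Pozo \cite{MPP} used Virial identities to study small energy solutions for all $p>1$ and both signs of the nonlinearity, in the region $|x|\lesssim t/\log^2t$. Their work is our starting point. For the related stability theory of solitary waves in the focusing case, see \cite{MM,BCDM}.

Known results for large data require symmetry. Chen, Guo and Shao \cite{CGS} proved defocusing scattering for radial data in dimensions $d\ge3$. On the line, Li, Wang and Zhang \cite{LWZ} classified the even solutions of the focusing equation with high powers, up to slightly above the ground state energy. For general data they proved scattering below a fraction of that energy, and they identified the moving center of a critical solution as the obstacle to going further. To our knowledge, Theorem \ref{TH1} is the first scattering result on the line for all finite energy data.

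The same obstacle is present in the defocusing case. The Virial identity only excludes localized solutions whose speed is at most the sound speed $1$. For the Schr\"odinger and Klein--Gordon equations, where scattering in dimension one is due to Nakanishi \cite{Nak}, a Galilean or Lorentz symmetry is available. Equation \eqref{gB} has neither. For generalized KdV equations one compares the centers of two conserved densities, following Tao \cite{Tao1}; see \cite{Dod,FLPV}. The corresponding quantity for \eqref{sys} has no sign even for linear waves, because they travel in both directions.

We bound the speed in another way. Along a time-oriented curve on which $u=s$, three conservation laws combine to give
\begin{equation}\label{key}
v^2\le1+2G(s)/s^2,
\end{equation}
where $v$ is the average speed of the curve. At small levels $s$ this is the bound we need. However, a level curve may turn back in time, which happens when a crest of $u$ crosses the level $s$. We prove that, for generic $g$, such a crossing emits high frequency waves. A critical solution emits none, so its level curves persist.

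\begin{remark}
We do not settle the case of the exact power $|s|^{q-1}s$, or of any other prescribed $g$. In $\G_p(q,\eta)$ the power is left unchanged at all amplitudes above $\eta$, and $\eta$ is arbitrarily small. Note also that the topology records vanishing at the origin only up to order $p$. Nonlinearities that vanish near the origin are therefore dense, and the proof uses this fact.
\end{remark}

\begin{remark}
The reduction to a critical solution follows Kenig and Merle \cite{KM}. Its smoothness comes from the double Duhamel argument, as in Tao \cite{Tao2}. The Virial functional is the one in \cite{MPP}, with a moving center. The principle that localized oscillations do not survive generic perturbations goes back at least to \cite{Sig,Den,BMW}; see \cite{GGSZ} for small Klein--Gordon breathers. The new ingredients are \eqref{key} and the radiation estimates of Section \ref{S5}.
\end{remark}

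\subsection{Notation}
Let $D=-i\partial_x$, $\omega(\xi)=\xi\jp\xi$ and $B=\partial_x\jp D^{-1}$. Put
\[
a=(a_+,a_-),\qquad a_\pm=u\pm\jp D^{-1}w,\qquad u=\tfrac12(a_++a_-).
\]
With $S(t)=\operatorname{diag}(e^{it\omega(D)},e^{-it\omega(D)})$ and $\B F=(BF,-BF)$, system \eqref{sys} reads
\begin{equation}\label{Duh}
a(t)=S(t)a(0)+\int_0^tS(t-t')\B g(u(t'))\,dt' .
\end{equation}
We have $\|a\|_{H^1}^2\le4E$ and $\|u\|_\infty^2\le E$. The map $u\mapsto g(u)$ is continuous on $H^1$. On bounded subsets of $H^1$ it is bounded, and Lipschitz for the $L^2$ norm. The usual contraction argument thus gives global solutions, which are unique in $L^\infty_{\rm loc}H^1$.

For $0<\sigma<\eta$, let $\G^\sigma$ be the closed set of $g\in\G$ that vanish on $[-\sigma,\sigma]$. Its elements are smooth, and its topology is that of $C^\infty_{\rm loc}(\R)$. Multiplying $g$ by a nondecreasing cutoff $\theta(|s|/\sigma)$ shows that $\bigcup_\sigma\G^\sigma$ is dense in $\G$. \emph{From now until Proposition \ref{P6}, $\sigma$ is fixed and all nonlinearities belong to $\G^\sigma$.}

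\subsection{Organization of this paper}
Section \ref{S2} proves \eqref{key} and the Virial estimate. Section \ref{S3} reduces scattering to the absence of nonradiating solutions. Their regularity is studied in Section \ref{S4}, and the radiation from a crest in Section \ref{S5}. Section \ref{S6} completes the proofs.

\section{Two Virial-type identities}\label{S2}

Let $R\ge1$. A solution is \emph{$R$-confined} if $E\le R$ and there is an $R$-Lipschitz function $\gamma:\R\to\R$ such that
\[
|u(t,x)|\le\sigma/2\quad\text{whenever }|x-\gamma(t)|\ge R .
\]
We call $\{|x-\gamma(t)|\le R\}$ \emph{the strip}. It contains the support of $g(u)$. In this section $u$ is $R$-confined, and $a\in L^\infty_tH^k$ for all $k$. Put
\[
z=u-u_{xx}+g(u),\qquad J=\tfrac12w^2+uz-\tfrac12u^2+\tfrac12u_x^2-G(u).
\]
Then $u_t=w_x$, $w_t=z_x$ and $(uw)_t=J_x$.

\begin{lemma}\label{Level}
Let $s>\sigma$. Let $\Gamma$ be a smooth arc on which $|u|=s$, and along which time increases from $t_1$ to $t_1+\tau$, with $\tau\ge1$. Then
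\[
|\gamma(t_1+\tau)-\gamma(t_1)|\le\tau\big(1+2G(s)/s^2\big)^{1/2}+C\sqrt\tau,
\]
where $C$ does not depend on $s,\Gamma,t_1,\tau$.
\end{lemma}

\begin{proof}
Since $g$ is odd, we may assume $u=s$ on $\Gamma$. The forms
\[
\alpha_1=u\,dx+w\,dt,\qquad\alpha_2=w\,dx+z\,dt,\qquad\alpha_3=uw\,dx+J\,dt
\]
are closed. Compare $\Gamma$, which lies in the strip, with the curves $x=\gamma(t)+y$ for $0\le y\le\tau$. The horizontal segments joining their ends have length at most $R+\tau$. The functions $u,w,z,uw,J$ are bounded in $L^\infty_tL^2_x$, so these segments contribute $O(\sqrt\tau)$ to $\int\alpha_i$. By Cauchy--Schwarz in $y$, the average over $y$ of the integrals along the comparison curves is also $O(\sqrt\tau)$. Hence $\int_\Gamma\alpha_i=O(\sqrt\tau)$ for $i=1,2,3$.

On $\Gamma$ we have
\[
\alpha_1=s\,dx+w\,dt,\qquad
\alpha_3-s\alpha_2=\tfrac12\big(w^2+u_x^2-s^2-2G(s)\big)\,dt .
\]
Since $s\le\sqrt R$, it follows that
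\[
s\Big|\int_\Gamma dx\Big|\le\Big|\int_\Gamma w\,dt\Big|+C\sqrt\tau,\qquad
\int_\Gamma w^2dt\le\tau\big(s^2+2G(s)\big)+C\sqrt\tau .
\]
Because $dt\ge0$ on $\Gamma$, the Cauchy--Schwarz inequality and $s>\sigma$ give the result.
\end{proof}

\begin{lemma}\label{Virial}
It is impossible that, for all $t\ge0$ and $\tau\ge1$,
\begin{equation}\label{sonic}
\|u(t)\|_\infty\ge\sigma\quad\text{and}\quad|\gamma(t+\tau)-\gamma(t)|\le\tau+C\sqrt\tau .
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{sonic}. Fix a large $\tau$, and put $y(t)=\tau^{-1}\int_t^{t+\tau}\gamma$ and $L=2R\tau$. Then $|\dot y|\le1+C\tau^{-1/2}$ and $|y-\gamma|\le R\tau$. Let $\phi=\sech^2((x-y)/L)$. Integrating by parts,
\begin{multline*}
-L\frac d{dt}\int\tanh\Big(\frac{x-y}L\Big)uw\\
=\int\phi\Big(\frac{w^2+u^2}2+\dot y\,uw+\frac32u_x^2+ug(u)-G(u)\Big)-\frac12\int\phi_{xx}u^2 .
\end{multline*}
Monotonicity of $g$ gives $ug(u)\ge G(u)$. The right side is therefore at least $\frac32\int\phi u_x^2-C\tau^{-1/2}$. On the strip $\phi\ge1/3$, and $|u|$ varies by at least $\sigma/2$ across it. Thus $\int\phi u_x^2\ge\sigma^2/(24R)$. For large $\tau$, the right side is bounded below by a positive constant for all $t\ge0$. This is absurd, since $\int|uw|\le R$.
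\end{proof}

\section{Start of the proof of Theorem \ref{TH1}}\label{S3}

\subsection{Stability}
We have $\omega'''=3\jp\xi^{-5}$, and $|\omega''|\ge1$ for $|\xi|\ge1$. By van der Corput's lemma, the kernel of $\jp D^{-2}S(t)$ is $O(|t|^{-1/3})$. The $TT^*$ argument gives
\[
\|S(t)a_0\|_{L^6_tL^\infty_x}\le C\|a_0\|_{H^1},
\]
and by density $\|S(t)a_0\|_\infty\to0$ as $|t|\to\infty$. Define
\[
\Sc(u;I)=\int_I\|u(t)\|_\infty^6\,dt,\qquad A(u)=\{t:\|u(t)\|_\infty\ge\sigma\}.
\]
Since $g(u(t))=0$ for $t\notin A(u)$, a solution of energy at most $E$ satisfies
\begin{equation}\label{active}
\sigma^6|A(u)\cap I|\le\Sc(u;I)\le C_E\big(1+\|g(u)\|_{L^1(I;H^1)}\big)^6\le C_E'\big(1+|A(u)\cap I|\big)^6 .
\end{equation}

\begin{lemma}\label{Stab}
Given $g$ and $K$, there are $\ve_0,C>0$ with the following property. Let $I\ni0$ be an interval. Let $a,\tilde a\in C(I;H^1)$ be bounded by $K$ in $H^1$, with associated functions $u,\tilde u$, and let $\Sc(\tilde u;I)\le K$. Suppose that
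\[
a(t)-\tilde a(t)=\int_0^tS(t-t')\B\big(g(u)-g(\tilde u)\big)dt'+d(t),\qquad\ve:=\|d\|_{L^\infty(I;L^2)}\le\ve_0 .
\]
Then $\|u-\tilde u\|_{L^\infty(I\times\R)}\le C\sqrt\ve$ and $\|g(u)\|_{L^1(I;H^1)}\le C$.
\end{lemma}

\begin{proof}
The set $I'=\{t\in I:\|\tilde u(t)\|_\infty>\sigma/2\}$ has measure at most $(2/\sigma)^6K$. As long as $\|u-\tilde u\|_\infty\le\sigma/2$, both $g(u)$ and $g(\tilde u)$ vanish for $t\notin I'$. Gronwall's lemma then gives $\|a-\tilde a\|_2\le C\ve$, and interpolation gives $\|u-\tilde u\|_\infty\le C\sqrt\ve$. For small $\ve_0$, a continuity argument extends this to all of $I$. The last bound holds because $g(u)$ vanishes for $t\notin I'$.
\end{proof}

\subsection{Nonradiating solutions}

\begin{definition}
$\N_R(g)$ is the set of $R$-confined solutions such that:
\begin{itemize}
\item[(a)] $A(u)$ meets every closed interval of length $R$;
\item[(b)] $\jp{a(t),S(t)\varphi}\to0$ as $t\to\pm\infty$, whenever $\hat\varphi\in C_c^\infty(\{|\xi|>R\};\mathbb C^2)$.
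\end{itemize}
\end{definition}

This set is invariant under translations in $t$ and $x$. Let $\mathcal L_g(E)$ be the supremum of $\Sc(u;\R)$ over all solutions of energy at most $E$.

\begin{proposition}\label{P3}
If $\N_R(g)=\emptyset$ for every integer $R\ge1$, then $\mathcal L_g(E)<\infty$ for every $E$.
\end{proposition}

\begin{proof}
Let $E_c=\sup\{E:\mathcal L_g(E)<\infty\}$. Solutions with $E\le\sigma^2$ are free, so $E_c\ge\sigma^2$. We assume $E_c<\infty$ and construct an element of some $\N_R(g)$.

\emph{Step 1.} Let $u_n$ be solutions with
\[
E(u_n)\le E_c+o(1),\qquad|u_n(0,0)|\ge\sigma,\qquad\Sc(u_n;\R_+)\to\infty .
\]
We claim that a subsequence of $a_n(0)$ converges in $H^1$, and that the solution $U$ with the limiting data has $\Sc(U;\R_+)=\infty$. The same then holds for $\R_-$.

Let $U$ be the solution whose data $a_U(0)$ is a weak limit of $a_n(0)$. Then $E(U)\ge|U(0,0)|^2\ge\sigma^2$. Let $u_n'$ be the solution with data $a_n(0)-a_U(0)$. On bounded sets, $|G(r+s)-G(r)-G(s)|\le C|rs|$. Hence
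\begin{equation}\label{dec}
E(u_n)=E(U)+E(u_n')+o(1).
\end{equation}
In particular $\Sc(u_n';\R)$ is bounded for large $n$. By Arzel\`a--Ascoli and uniqueness, $u_n'\to0$ locally uniformly in $(t,x)$.

Suppose that $\Sc(U;\R_+)<\infty$. The error $e_n=g(U+u_n')-g(U)-g(u_n')$ satisfies
\[
|e_n|\le C|Uu_n'|\,(|U|+|u_n'|)^5 .
\]
So $e_n\to0$ in $L^1([0,T];L^2)$ for each $T$. By H\"older's inequality,
\[
\|e_n\|_{L^1([T,\infty);L^2)}\le C\,\Sc(U;[T,\infty))^{1/6}.
\]
Thus $e_n\to0$ in $L^1(\R_+;L^2)$. Lemma \ref{Stab} with $\tilde u=U+u_n'$, together with \eqref{active}, now bounds $\Sc(u_n;\R_+)$, which is a contradiction. Hence $\Sc(U;\R_+)=\infty$ and $E(U)\ge E_c$. By \eqref{dec}, $E(u_n')\to0$, and the claim follows.

\emph{Step 2.} Take solutions with $E(u_n)\le E_c+1/n$ and $\Sc(u_n;\R)\to\infty$. By \eqref{active}, we can translate them so that $|u_n(0,0)|\ge\sigma$ and $\Sc(u_n;\R_\pm)\to\infty$. Step 1 gives a solution $U$ with $E(U)=E_c$ and $\Sc(U;\R_\pm)=\infty$. Applied to the translates of $U$, it also shows that
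\[
\mathcal K=\{a_U(t,\cdot+y):|U(t,y)|\ge\sigma\}
\]
is precompact in $H^1$.

The closed set $A(U)$ is unbounded in both directions, and its gaps have length at most some $L$. Otherwise, apply Step 1 at the left ends of longer and longer gaps. The limit solution is free for $t\ge0$, and yet has $\Sc=\infty$ on $\R_+$.

Let $\mathcal K'$ be the image of $\overline{\mathcal K}$ under the flow for times $|t|\le2L+1$. It is compact. So, for some $R_0$, all its elements satisfy $|u|\le\sigma/2$ for $|x|\ge R_0$. For each $t$ choose $t'$ and $\gamma_0(t)$ with $|t-t'|\le L$ and $|U(t',\gamma_0(t))|\ge\sigma$. Then $a_U(t'',\cdot+\gamma_0(t))\in\mathcal K'$ whenever $|t''-t|\le L+1$. It follows that $|\gamma_0(t_1)-\gamma_0(t)|\le R_0$ for $|t_1-t|\le1$.

Let $\gamma$ interpolate $\gamma_0$ linearly between integer times. For large $R$, the solution $U$ is $R$-confined and satisfies (a). Property (b) holds because the orbit is precompact in $L^2$ modulo translations, while $S(t)\varphi$ is bounded in $L^2$ and tends to zero in $L^\infty$.
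\end{proof}

\section{Smoothing estimates}\label{S4}

Fix $R$. We write $P_N=\rho(D/N)$, where $\rho\in C_c^\infty(\{1/4<|\xi|<4\})$, and we put $T_N=24R/N$. Constants may depend on $R$ and $\rho$.

Let $N\ge8R$, and let $k(t,x)$ be the kernel of $e^{\pm it\omega(D)}P_N$, possibly composed with powers of $B$. Then, for every $m$,
\begin{equation}\label{kernel}
|k(t,x)|\le C_mN(N^2|t|)^{-m}\quad\text{if }|t|\ge T_N,\ |x|\le3R+R|t| .
\end{equation}
Indeed, $\omega'(\xi)\ge2|\xi|$, so in this region the phase $x\xi\pm t\omega(\xi)$ has derivative at least $N|t|/4$ in modulus. One then integrates by parts.

\begin{lemma}\label{Smooth}
Let $F\in L^\infty_tL^2_x$ be supported in the strip. Let $b\in L^\infty_tL^2_x$ solve \eqref{Duh} with $F$ in place of $g(u)$, and let $b$ satisfy {\rm(b)}. Then, for $N\ge8R$ and all $t,m$,
\begin{equation}\label{gainN}
\|P_Nb(t)\|_2\le C\int_{|t'-t|\le T_N}\|P_NF(t')\|_2\,dt'+C_mN^{-m}\|F\|_{L^\infty L^2}.
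\end{equation}
Consequently, for $k\ge0$,
\begin{equation}\label{gain}
\|b\|_{L^\infty H^{k+1/2}}\le C_k\big(\|F\|_{L^\infty H^k}+\|b\|_{L^\infty L^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Take $t=0$. Put $f=P_Nb(0)$, $\Psi(t)=S(-t)P_N\B F(t)$, and
\[
X_-=\int_{-T_N}^0\Psi,\qquad X_+=-\int_0^{T_N}\Psi .
\]
By (b), $f-X_-=\int_{-\infty}^{-T_N}\Psi$ and $f-X_+=-\int_{T_N}^\infty\Psi$, as weak limits in $L^2$. Pair these two formulas. The support of $F$ and \eqref{kernel} give
\[
|\jp{f-X_-,f-X_+}|\le C_mN^{-2m}\|F\|_{L^\infty L^2}^2 .
\]
Expanding the left side yields \eqref{gainN}. Summing over dyadic $N$ yields \eqref{gain}.
\end{proof}

\begin{lemma}\label{Comp}
If $u\in\N_R(g)$, then $\partial_t^na\in L^\infty H^k$ for all $n,k$. If $g_n\to g$ in $\G^\sigma$ and $u_n\in\N_R(g_n)$, with $\gamma_n(0)=0$, then a subsequence of $u_n$ converges in $C^\infty_{\rm loc}(\R^2)$ to an element of $\N_R(g)$.
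\end{lemma}

\begin{proof}
We iterate \eqref{gain} with the standard bound $\|g(u)\|_{H^k}\le C\|u\|_{H^k}$, $k\ge1$, and use the equation for time derivatives. The resulting bounds are uniform along $g_n$. So a subsequence of $(a_n,\gamma_n)$ converges to an $R$-confined solution satisfying (a).

For $\varphi$ as in (b), the group velocity of $S(t)\varphi$ exceeds $2R$. By nonstationary phase,
\[
\frac d{dt}\jp{a_n(t),S(t)\varphi}=\jp{\B g_n(u_n),S(t)\varphi}=O(|t|^{-2}),
\]
uniformly in $n$. Hence $|\jp{a_n(t),S(t)\varphi}|\le C/|t|$, and (b) passes to the limit.
\end{proof}

A point $(t,x)$ is \emph{flat} for $u$ if $\partial_x^ku(t,x)=0$ for all $k\ge1$.

\begin{lemma}\label{Flat}
There is an open dense set $\mathcal F_R\subset\G^\sigma$ with the following property. For each $g\in\mathcal F_R$ there is $\sigma_1>\sigma$ such that no $u\in\N_R(g)$ has a flat point where $\sigma\le|u|\le\sigma_1$.
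\end{lemma}

\begin{proof}
Let $\mathcal F_R$ be the set of $g$ for which no $u\in\N_R(g)$ has a flat point where $|u|=\sigma$. Points where $|u|\ge\sigma$ lie in the strip. So Lemma \ref{Comp} shows both that $\mathcal F_R$ is open and that $\sigma_1$ exists. It remains to prove density.

\emph{Step 1.} Consider those $g$ that vanish on $[-\sigma',\sigma']$ for some $\sigma'>\sigma$, and satisfy the Gevrey bounds $|g^{(j)}|\le C^{j+1}j!^2$ on compact sets. They are dense in $\G^\sigma$. To see this, work on $s\ge0$, translate $g$ to the right by $2\ve$, and convolve with a nonnegative Gevrey mollifier supported in $[-\ve,\ve]$.

In $\G_p(q,\eta)$ one more step is needed. The difference between $g$ and the power vanishes to infinite order at $\eta$. Cutting it off, we first make $g$ equal to the power on a slightly larger half-line. Inside the added interval, we then glue the mollified function to the power by a Gevrey cutoff. Both operations preserve monotonicity, because $g'(\eta)>0$.

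\emph{Step 2.} Let $g$ be as in Step 1 and $u\in\N_R(g)$. Put $M_n=\|\partial_t^na\|_{L^\infty H^4}$. We claim that $M_n\le C^nn!^2$ for $n\ge1$. Write $\partial_t^ng(u)=g'(u)\partial_t^nu+Z_n$, where
\[
Z_n=n!\sum_{j=2}^n\frac{g^{(j)}(u)}{j!}\sum_{\substack{n_1+\dots+n_j=n\\ n_i\ge1}}\ \prod_{i=1}^j\frac{\partial_t^{n_i}u}{n_i!}.
\]
By the equation and induction, $\partial_t^na$ satisfies (b). Apply \eqref{gain} to it with $k=7/2$, and interpolate $H^{7/2}$ between $H^2$ and $H^4$. For $n\ge2$, with constants independent of $n$,
\begin{align*}
M_n&\le C\big(\|\partial_t^na\|_{L^\infty H^2}+\|Z_n\|_{L^\infty H^4}\big)\\
&\le C\big(M_{n-1}+\|Z_{n-1}\|_{L^\infty H^4}+\|Z_n\|_{L^\infty H^4}\big).
\end{align*}
The second line uses the equation. Now $H^4$ is an algebra, $\|g^{(j)}(u)\|_{H^4}\le C^jj!^2$, and $j!\prod n_i!\le n!$. Therefore $m_n=M_n/n!^2$ satisfies
\[
m_n\le C(m_{n-1}+z_{n-1}+z_n),\qquad z_n=\sum_{j=2}^nC^j\sum m_{n_1}\cdots m_{n_j}.
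\]
By induction, $m_n$ is at most the $n$-th Taylor coefficient of the solution $Y(\tau)$ of
\[
Y=C\tau+C\tau Y+C(1+\tau)\sum_{j\ge2}(CY)^j,\qquad Y(0)=0 .
\]
This solution is analytic near $0$ by the implicit function theorem. The claim follows.

\emph{Step 3.} In the open set $\{|u|<\sigma'\}$ we have $\partial_x^4u=\partial_x^2u-\partial_t^2u$. Step 2 covers $i\le3$ in the estimate
\[
|\partial_x^i\partial_t^nu|\le2^iC^{i+2n+1}(i+2n)!,
\]
and the equation gives all $i$ by induction. So $u$ is analytic in $x$ in this set. If $(t,x_0)$ were a flat point with $|u|=\sigma$, then $u(t,\cdot)$ would be constant on the component of $\{|u(t,\cdot)|<\sigma'\}$ containing $x_0$. That component would be all of $\R$, contradicting $u(t)\in L^2$. Hence $g\in\mathcal F_R$.
\end{proof}

\section{Radiation from a crest}\label{S5}

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$, and fix a nonzero $\rho\in C_c^\infty(1,2)$. For $s>\sigma$ and large $\la$, put
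\[
h_{\la,s}(r)=\la\chi\big(\la(|r|-s)\big)\sgn r,\qquad N=\la^{1/10},\qquad I_N=\Big\{|t|\le\frac{\log N}N\Big\}.
\]
Given a solution $u$ and $\beta\in C_c^\infty(\R;[0,1])$ equal to $1$ on $I_N$, define
\[
H=h_{\la,s}(u),\qquad\Em=\int\beta(t)\,e^{-it\omega(D)}BP_NH(t)\,dt .
\]
Thus $\Em$ is the wave of frequency about $N$ generated by a source on the level set $\{|u|=s\}$.

We say that $g$ has \emph{property $\mathcal P(R,s,\la)$} if, for every $u\in\N_R(g)$ with $\gamma(0)=0$ and every such $\beta$,
\begin{equation}\label{prop}
\|\Em\|_{L^2(|x|\le2R)}\le N^{-1/2}\log N\,\|H\|_{L^1(I_N\times\R)}+N^{-1}.
\end{equation}
The next lemma shows that a very small bump in $g$ enforces this property.

\begin{lemma}\label{Upper}
Let $g_0\in\G^\sigma$, $s>\sigma$ and $j\ge3$. If $\la$ is large enough, then every $g\in\G^\sigma$ with
\[
|g-g_0-\la^{-j}h_{\la,s}|\le\la^{-2j}\quad\text{on }[-\sqrt R,\sqrt R]
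\]
has property $\mathcal P(R,s,\la)$.
\end{lemma}

\begin{proof}
Put $\delta=\la^{-j}$. Constants may depend on $R,g_0,s,j$, but not on $\la,g,u,\beta$. We have
\[
g(u)=g_0(u)+\delta H+O(\delta^2),\qquad|H|\le C\la,
\]
and all these terms are supported in the strip.

\emph{Step 1.} For each $k\ge1$ there is a decomposition $u=u'+u''$ with
\begin{equation}\label{split}
\|u'\|_{L^\infty H^k}\le C_k,\qquad\|u''\|_{L^\infty(L^2\cap L^\infty)}\le C_k\delta\la .
\end{equation}
For $k=1$ take $u''=0$. If \eqref{split} holds for $k$, then $g(u)=g_0(u')+O_{L^2}(\delta\la)$, and $g_0(u')$ is bounded in $H^k$. By \eqref{gainN}, the Littlewood--Paley pieces of $u$ satisfy
\[
\|P_Mu\|_{L^\infty L^2}\le C(M^{-k-1}+\delta\la M^{-1}),\qquad M\ge8R .
\]
Splitting $u$ at frequency $(\delta\la)^{-1/k}$ and using Bernstein's inequality gives \eqref{split} for $k+\frac12$.

\emph{Step 2.} Fix $k$ and an integer $\ell$, both at least $10j+20$. Choose symbols $\rho=\rho_0,\rho_1,\dots,\rho_\ell$ in $C_c^\infty(1/4,4)$, with $\rho_{i+1}=1$ near the support of $\rho_i$. Put $P^i=\rho_i(D/N)$. We expand
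\[
g_0(u)=g_0(u')+g_0'(u')u''+O(|u''|^2).
\]
The last term is $O(\delta^2\la^2)=O(\delta/\la)$ in $L^2$. The parts of $u'$, $g_0(u')$ and $g_0'(u')$ with frequencies $\gtrsim N$ are $O(N^{1-k})=O(\delta/\la)$ in $L^2\cap L^\infty$. Hence, for all $t$,
\begin{equation}\label{para}
\|P^ig_0(u(t))\|_2\le C\|P^{i+1}u(t)\|_2+C\delta/\la .
\end{equation}
Let $Y_i=\sup_{|t|\le iT_N}\|P^iu(t)\|_2$ and $\mathcal H=\|H\|_{L^1(I_N\times\R)}$. For large $N$ we have $[-\ell T_N,\ell T_N]\subset I_N$. By \eqref{gainN}, \eqref{para} and the bound $\|P^iH\|_2\le CN^{1/2}\|H\|_1$,
\[
Y_i\le CN^{-1}Y_{i+1}+C\delta N^{1/2}\mathcal H+C\delta/\la,\qquad1\le i<\ell .
\]
Since $Y_\ell\le C$, iteration gives
\begin{equation}\label{Y1}
Y_1\le C\delta\big(N^{1/2}\mathcal H+\la^{-1}\big).
\end{equation}

\emph{Step 3.} Let $\varphi$ be supported in $[-2R,2R]$, with $\|\varphi\|_2=1$. Put $\zeta(t)=e^{it\omega(D)}(BP_N)^*\varphi$. By (b) and the definition of $\Em$,
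\[
\int_\R\jp{g(u),\zeta}\,dt=0,\qquad\jp{\Em,\varphi}=\int_\R\beta\jp{H,\zeta}\,dt .
\]
By \eqref{kernel}, the times $|t|\ge T_N$ contribute $O(N^{-m})$ to both integrals, for every $m$. Using \eqref{para} and \eqref{Y1}, we obtain
\[
\delta|\jp{\Em,\varphi}|\le CT_N\sup_{|t|\le T_N}\|P^0g_0(u)\|_2+C\delta/\la\le C\delta\big(N^{-1/2}\mathcal H+\la^{-1}\big).
\]
This implies \eqref{prop} for large $\la$.
\end{proof}

We now show that \eqref{prop} fails when a crest crosses the level $s$.

\begin{lemma}\label{Lower}
Let $u\in\N_R(g)$, with $\gamma(0)=0$, and let $s>\sigma$. Put $Z=\{x:|u(0,x)|=s\}$. Assume that, for each $x\in Z$, the point $(0,x)$ is not flat and $\nabla_{t,x}u(0,x)\ne0$. If $u(0,\cdot)$ has a local extremum at a point of $Z$, then $\mathcal P(R,s,\la)$ fails for all large $\la$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to the level curve.} The set $Z\subset[-R,R]$ is finite. Fix $\beta$, equal to $1$ near $0$, with small support. For large $\la$, the support of $\beta H$ is covered by small neighborhoods of the points $(0,x_i)$, $x_i\in Z$. We use a partition of unity and put $r=|u|$. The local coordinates are $(t,r)$ if $u_x(0,x_i)\neq0$, and $(x,r)$ otherwise. For $\xi\in[N,2N]$,
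\[
\iint\beta He^{-i(t\omega(\xi)+x\xi)}dx\,dt=\int\la\chi(\la(r-s))I(r,\xi)\,dr=I(s,\xi)+O(N^{-8}).
\]
Here $I(r,\xi)$ is a finite sum of integrals along $\{|u|=r\}$ with smooth compactly supported amplitudes, and we used $|\partial_rI|\le CN^2$.

Near a point with $u_x\ne0$, the phase has $t$-derivative of size $\xi^2$. Its contribution to $I(s,\xi)$ decays rapidly. Near any other point, the level curve is
\[
t=\theta(y),\qquad y=x-x_i,\qquad\theta(y)=cy^n(1+O(y)),\qquad c\ne0,\quad n\ge2 .
\]
We call this a \emph{fold of order $n$}. By hypothesis, some fold has even order. A fold contributes $e^{-ix_i\xi}K(\xi)$ to $I(s,\xi)$, where
\[
K(\xi)=\int e^{-i(\omega(\xi)\theta(y)+\xi y)}b(y)\,dy,\qquad b\in C_c^\infty,\quad b(0)\neq0 .
\]
If $n_*$ is the largest order of a fold, the same coordinates give
\begin{equation}\label{Hsmall}
\|H\|_{L^1(I_N\times\R)}\le C\big(|I_N|+\la^{-1}\big)^{1/n_*}.
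\end{equation}

\emph{Step 2: one fold.} If $n=2$, we apply stationary phase to $\theta(y)+y/\jp\xi$, with large parameter $\omega(\xi)$. The critical value times $\omega(\xi)$ tends to $-1/(4c)$. Hence $K(\xi)=(C+o(1))\xi^{-1}$ with $C\ne0$.

If $n\ge3$, put $\mu=\jp\xi^{-1/(n-1)}$ and $y=\mu z$. The phase becomes $\xi\mu\,\psi_\mu(z)$, where $\xi\mu\to\infty$ and
\[
\psi_\mu(z)=\mu^{-n}\theta(\mu z)+z .
\]
This function is smooth in $(\mu,z)$, with $\psi_0=cz^n+z$. For large $|z|$ in the support of the integrand, $|\psi_\mu'|\gtrsim|z|^{n-1}$ and $|\psi_\mu^{(k)}|\lesssim|z|^{n-k}$. So that region gives a rapidly decaying contribution. The real critical points of $\psi_0$ are nondegenerate. There is exactly one if $n$ is even, and there are two or none if $n$ is odd. If there are none, $K$ decays rapidly. Otherwise, stationary phase gives
\begin{equation}\label{WKB}
K(\xi)=\xi^{-\kappa_n}\Big(\sum_zC_ze^{-i\Phi_z(\xi)}+o(1)\Big),\qquad\kappa_n=\frac n{2(n-1)},\quad C_z\ne0 .
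\end{equation}
The sum is over these critical points. Moreover, $\Phi_z=\xi\mu\,k_z(\mu)$, where $k_z$ is smooth and $k_z(0)=(1-1/n)z$. Thus
\begin{equation}\label{Phi}
\Phi_z'=\Big(\frac{n-2}nz+o(1)\Big)\xi^{-1/(n-1)},\qquad\Phi_z''=O\big(\xi^{-1-1/(n-1)}\big).
\end{equation}
Formula \eqref{WKB} also holds for $n=2$, with a single term and $\Phi_z=0$.

\emph{Step 3: the folds do not cancel.} Let $n$ be the largest order of a fold for which the sum in \eqref{WKB} is nonempty, and let $\kappa=\kappa_n\le1$. Since $\kappa_n$ decreases with $n$,
\[
\widehat\Em(\xi)=\rho(\xi/N)\,\xi^{-\kappa}\Big(\sum_\nu C_\nu e^{-i(x_\nu\xi+\Phi_\nu(\xi))}+o(1)\Big),\qquad C_\nu\ne0 .
\]
This is a finite nonempty sum, over the folds of order $n$ and their critical points.

Let $\Psi$ be the difference of two distinct phases in this sum. Either the points $x_\nu$ differ, or $n\ge3$ and the critical points $z$ differ. In both cases \eqref{Phi} gives $|\Psi'|\gtrsim N^{-1/2}$ and $|\Psi''|\lesssim|\Psi'|/N$ on $[N,2N]$. One integration by parts bounds each cross term in $\|\widehat\Em\|_2^2$ by $CN^{1/2-2\kappa}$. The diagonal terms have size $N^{1-2\kappa}$. Hence $\|\Em\|_2\gtrsim N^{1/2-\kappa}$.

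Let $\Em_\nu$ be the inverse Fourier transform of the $\nu$-th term. By Plancherel's theorem and $\Phi_\nu'=o(1)$, we have $\|(x-x_\nu)\Em_\nu\|_2=o(N^{1/2-\kappa})$. Since $|x_\nu|\le R$, it follows that
\[
\|\Em\|_{L^2(|x|\le2R)}\gtrsim N^{1/2-\kappa}\ge N^{-1/2}.
\]
By \eqref{Hsmall}, the right side of \eqref{prop} is $o(N^{-1/2})$. So \eqref{prop} fails for large $\la$.
\end{proof}

\section{End of the proofs of Theorems \ref{TH1} and \ref{TH2}}\label{S6}

\subsection{Generic rigidity}

\begin{proposition}\label{P6}
For every $g$ in a dense $G_\delta$ subset of $\G^\sigma$, the set $\N_R(g)$ is empty for all integers $R\ge1$.
\end{proposition}

\begin{proof}
For rational $s\in(\sigma,\eta)$ and $m\in\mathbb N$, let $\mathcal O_{R,s,m}$ be the interior of the set of $g\in\G^\sigma$ that have property $\mathcal P(R,s,\la)$ for some $\la\ge m$. This set is dense. Indeed, $\G^\sigma$ is convex, so the functions $g_0$ with $g_0'(s)>0$ are dense in it. Given such a $g_0$ and $k\ge1$, take $j=k+2$. For large $\la$, the function $g_0+\la^{-j}h_{\la,s}$ belongs to $\G^\sigma$, and it tends to $g_0$ in $C^k$. By Lemma \ref{Upper}, it belongs to $\mathcal O_{R,s,m}$.

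By Baire's theorem, the intersection of all the sets $\mathcal F_R$ and $\mathcal O_{R,s,m}$ is a dense $G_\delta$. Let $g$ belong to it, and suppose that $u\in\N_R(g)$. Let $\sigma_1<\eta$ be as in Lemma \ref{Flat}. By (a), $u$ is not a free solution. After translating time and decreasing $\sigma_1$, we may therefore assume $\|u(0)\|_\infty>\sigma_1$.

Fix $T>0$. By Sard's theorem, the critical values of $|u|$ on the compact set $\{-1\le t\le T+1,\ |u|\ge\sigma\}$ form a compact null set. So there are rational regular values $s\in(\sigma,\sigma_1)$ arbitrarily close to $\sigma$. Take one of them.

Property $\mathcal P(R,s,\la)$ holds for arbitrarily large $\la$. We apply Lemma \ref{Lower} to the translates of $u$. It shows that, for $-1<t<T+1$, the function $u(t,\cdot)$ has no local extremum where $|u|=s$. Thus every fold has odd order, and time is locally strictly monotone along the smooth curve $\{|u|=s\}$. This curve is closed as a set, lies in the strip, and meets $\{t=0\}$. It therefore contains an arc along which time increases from $0$ to $T$.

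In particular, $\|u(t)\|_\infty>\sigma$ on $[0,T]$. Apply Lemma \ref{Level} to the subarcs of this arc, and let $s\downarrow\sigma$, so that $G(s)\to0$. Since $T$ is arbitrary, we obtain \eqref{sonic}. This contradicts Lemma \ref{Virial}.
\end{proof}

Let $\mathcal D$ be the set of $g\in\bigcup_\sigma\G^\sigma$ such that $\mathcal L_g(E)<\infty$ for all $E$. By Propositions \ref{P3} and \ref{P6}, \emph{$\mathcal D$ is dense in $\G$}. It remains to perturb the elements of $\mathcal D$.

\subsection{Proof of Theorem \ref{TH1}}
Let $p>5$. For an interval $I\ni0$ and $a\in C(I;H^1)$, define
\[
\|a\|_{X(I)}=\sup_{t\in I}\|a(t)\|_{H^1}+\sup\Big(\sum_i\|S(-t_i)a(t_i)-S(-t_{i-1})a(t_{i-1})\|_{H^1}^2\Big)^{1/2}.
\]
The second supremum is over finite increasing sequences in $I$. We use the following consequence of the embedding $V^2\subset U^4$ and of the transference principle in \cite[Section 2]{HHK}. If free waves with $H^1$ data are bounded in a mixed space-time Lebesgue norm with both exponents at least $4$, then that norm of $a$ on $I$ is at most $C\|a\|_{X(I)}$.

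\begin{lemma}\label{NL}
Suppose that $|h(s)|\le\ve|s|^p$ and $|h'(s)|\le\ve|s|^{p-1}$ on the range of $u$. Then
\[
\Big\|\int_0^tS(t-t')\B h(u)\,dt'\Big\|_{X(I)}\le C\ve\|a\|_{X(I)}^p,
\]
with $C$ independent of $I$.
\end{lemma}

\begin{proof}
Put $\omega_0=\omega-\xi$. Then $\omega_0'\sim\xi^2/\jp\xi$ and $|\omega_0''|\sim|\xi|/\jp\xi$. Let $f$ have frequencies $|\xi|\sim M$ and $\|f\|_2=1$. The local smoothing and maximal estimates of Kenig, Ponce and Vega \cite{KPV}, and Bernstein's inequality, bound $e^{\pm it\omega_0(D)}f$ by
\[
C\,\omega_0'(M)^{-1/2}\ \text{ in }L^\infty_xL^2_t,\qquad CM^{1/4}\ \text{ in }L^4_xL^\infty_t,\qquad CM^{1/2}\ \text{ in }L^\infty_{t,x}.
\]
If $2/r+1/\ell\le1/2$, H\"older's inequality then bounds it in $L^r_xL^\ell_t$. The bound is $CM^{1/2-1/r-3/\ell}$ for $M\le1$, and $CM^{1/2}$ for $M\ge1$. Since $p>5$, these bounds can be summed for $H^1$ data when
\[
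(r,\ell)=(p,2p)\quad\text{or}\quad(r,\ell)=\big(\tfrac65(p-1),\,3(p-1)\big).
\]
The Strichartz estimate $\||\omega''(D)|^{1/6}S(t)f\|_{L^6_{t,x}}\le C\|f\|_2$ is also in \cite{KPV}. By transference, for these two pairs,
\[
\|a_\pm(t,x\mp t)\|_{L^r_xL^\ell_t}+\|u_x\|_{L^6_{t,x}}\le C\|a\|_{X(I)} .
\]
Write $\|F\|_\pm=\|F(t,x\mp t)\|_{L^1_xL^2_t}$. Split space-time according to which of $|a_+|$ and $|a_-|$ is larger. By H\"older's inequality, each of $h(u)$ and $\partial_xh(u)$ is a sum $F_++F_-$ with $\|F_\pm\|_\pm\le C\ve\|a\|^p_{X(I)}$.

The phases $\omega\pm\xi$ are increasing, with derivatives $\gtrsim\xi^2/\jp\xi$. So the dual of the local smoothing estimate gives, for each interval $I'\subset I$ and all choices of signs,
\[
\Big\||D|\jp D^{-1/2}\int_{I'}e^{\pm it\omega(D)}F\,dt\Big\|_2\le C\min\big(\|\mathbf 1_{I'}F\|_+,\|\mathbf 1_{I'}F\|_-\big).
\]
We apply this to the pieces of $h(u)$ for $|\xi|\le1$, and to those of $\partial_xh(u)$ for $|\xi|>1$. This controls $\|\int_{I'}S(-t)\B h(u)\,dt\|_{H^1}$. For disjoint intervals $I_i$, Minkowski's inequality gives $\sum_i\|\mathbf 1_{I_i}F\|_\pm^2\le\|F\|_\pm^2$. The lemma follows.
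\end{proof}

Fix $M>0$ and $g_0\in\mathcal D$. For $g$ near $g_0$, all data of norm at most $M$ have energy at most some fixed $E$, for both $g$ and $g_0$. Given $\ve>0$, the difference $h=g-g_0$ satisfies the hypotheses of Lemma \ref{NL} on $[-\sqrt E,\sqrt E]$ for all $g$ in a neighborhood of $g_0$.

Let $a$ and $\tilde a$ be the solutions for $g$ and $g_0$, with the same data of norm at most $M$. We apply Lemma \ref{Stab} to $g_0$, with
\[
K=2\sqrt E+\mathcal L_{g_0}(E),\qquad d(t)=\int_0^tS(t-t')\B h(u)\,dt' .
\]
If $\|d\|_{X(I)}\le\min(1,\ve_0)$, then $\|g_0(u)\|_{L^1(I;H^1)}\le C$. By \eqref{Duh}, this gives $\|a\|_{X(I)}\le K_1$, where $K_1$ depends only on $g_0$ and $M$. Conversely, if $\|a\|_{X(I)}\le2K_1$ and $\ve$ is small, Lemma \ref{NL} gives $\|d\|_{X(I)}\le\min(1,\ve_0)$.

The path $S(-t)a(t)$ is Lipschitz in $H^1$, so $\|a\|_{X([-T,T])}$ is continuous in $T$. A continuity argument yields $\|a\|_{X(\R)}\le K_1$. Hence $S(-t)a(t)$ converges in $H^1$ as $t\to\pm\infty$, and the solution scatters.

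The union of these neighborhoods over $g_0\in\mathcal D$ is open and dense in $\G$. Intersecting over $M\in\mathbb N$ proves Theorem \ref{TH1}. \qed

\subsection{Proof of Theorem \ref{TH2}}
Let $p>1$. Fix $n\in\mathbb N$ and $g_0\in\mathcal D$. Consider data of norm at most $n$, and let $E$, $a$, $\tilde a$ and $d$ be as above. By H\"older's inequality, there is a $T$ such that, for all these data,
\[
\frac1T\int_0^T\|\tilde u\|_\infty\,dt\le\Big(\frac{\mathcal L_{g_0}(E)}T\Big)^{1/6}\le\frac1n .
\]
As $g\to g_0$, we have $\|d\|_{L^\infty([0,T];L^2)}\to0$, uniformly in the data. By Lemma \ref{Stab}, $T^{-1}\int_0^T\|u\|_\infty\,dt\le2/n$ for all $g$ in a neighborhood of $g_0$. Let $\mathcal U_n$ be the union of these neighborhoods over $g_0\in\mathcal D$. It is open and dense.

Let $g\in\bigcap_n\mathcal U_n$, and let $u$ be any solution. Its $H^1\times L^2$ norm is at most $n$ at all times, for every large $n$. Applying the last estimate on consecutive intervals of length $T$, we obtain
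\[
\limsup_{T'\to\infty}\frac1{T'}\int_0^{T'}\|u(t)\|_\infty\,dt\le\frac2n .
\]
Letting $n\to\infty$ proves Theorem \ref{TH2}. \qed

\end{document}
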